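# Universal bounds for one-dimensional viscoelasticity and viscous gas flow with inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nonlinear viscoelastic bar of rate type with inertia and fixed ends, whose stored energy need not be convex. We prove that at each positive time the energy and the strain are bounded independently of the initial data, although the viscous stress is linear. This answers a question of Ball and Şengül. Subject to a mild upper bound on the growth of the stress, the condition needed in tension is exactly that of the quasistatic theory. A universal lower bound on the strain holds if the stored energy is singular enough in compression, and can fail otherwise. Finally, we treat the isentropic compressible Navier–Stokes equations between two walls. For every $\gamma>1$, the excess energy of every solution is at most $Ct^{-N}e^{-ct}$, with constants independent of the initial data.

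**Contents.** 1 Introduction. 2 The viscoelastic bar. 3 The viscous gas. 4 Discussion.

## 1 Introduction

This paper concerns the equation of one-dimensional viscoelasticity of rate type
$$\rho y_{tt}=\big(\sigma(y_x)+y_{xt}\big)_x,\qquad x\in(0,1),\tag{1.1}$$
and the Navier–Stokes equations for an isentropic gas, which in mass coordinates read
$$y_{tt}=\Big(-a\,y_x^{-\gamma}+\frac{y_{xt}}{y_x}\Big)_x,\qquad a>0,\quad\gamma>1.\tag{1.2}$$
In both, $y(x,t)$ is the position of the particle $x$, and we impose
$$y(0,t)=0,\qquad y(1,t)=1,\qquad y_x>0.\tag{1.3}$$
The stress $\sigma=W'$ may be non-monotone, as in models of phase transformations. Our aim is to bound solutions at time $t>0$ by quantities that do not depend on the initial data. Such bounds are called *universal*.

Ball and Şengül (2015) proved universal upper and lower bounds on $y_x$ in the quasistatic case $\rho=0$ of (1.1). Their main hypotheses are $\int^\infty dz/\sigma(z)<\infty$ and $\sigma(0+)=-\infty$, and their proof uses the ordering of solutions of a scalar differential equation. In their Section 5 they ask whether any version of these bounds survives when inertia is included. Their question on convergence to equilibrium was answered by Park and Pego (2023).

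Large-data theories for (1.1) and related equations were developed by Dafermos (1969), Andrews (1980), Andrews and Ball (1982), Pego (1987), and Antman and Seidman (1996). For (1.2), global existence goes back to Kanel' (1968) and Kazhikhov (1975), and exponential decay is proved in Straškraba and Zlotnik (2002). Feireisl and Petzeltová (2001) obtained bounded absorbing sets in three dimensions. In these results the bounds, or the times after which they hold, depend on the size of the data.

For second-order equations this dependence is usually unavoidable. A linearly damped oscillator loses energy at most exponentially fast, however stiff its spring. The universal bounds of Ghisi, Gobbino and Haraux (2020) accordingly require superlinear damping. The decay theorem of Glimm and Lax (1970) for inviscid systems requires small oscillation and genuine nonlinearity.

We show that (1.1) and (1.2) nevertheless have universal bounds. By (1.3) the material is confined to $[0,1]$, so a fast motion must reverse direction many times. We prove that it cannot do so without developing small scales on which viscosity acts strongly.

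Section 2 treats (1.1). We obtain universal bounds on the energy and on $y_x$ under the integral condition of Ball and Şengül and a mild growth restriction (Theorem 1). The bounds are uniform for $0<\rho\le1$. A universal lower bound holds if also $p^2W(p)\to\infty$ as $p\to0$ (Theorem 2). We then show that the integral condition is necessary, that $\sigma(0+)=-\infty$ no longer prevents total compression, and that the constraint $y_x>0$ cannot be dropped.

Section 3 treats (1.2), which needs a different argument because the gas does not resist the opening of near-vacuum gaps. We prove that the energy of every solution satisfies
$$E(t)-E_{\rm rest}\le Ct^{-N}e^{-ct}\qquad(t>0),$$
where $E_{\rm rest}$ is the energy of the rest state and $C,c,N$ depend only on $a$ and $\gamma$. The density is also universally bounded (Theorem 3).

Throughout, $p=y_x$ and $v=y_t$. The letters $c,C$ denote positive constants depending only on the constitutive law. Spatial integrals are over $(0,1)$ unless otherwise stated. We sometimes extend solutions to $\mathbb T=\mathbb R/2\mathbb Z$, with $p$ even and with $v$ and $y-x$ odd. The equations then hold on $\mathbb T$.

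## 2 The viscoelastic bar

Let $0<\rho\le1$. Equations (1.1), (1.3) become
$$p_t=v_x,\quad \rho v_t=S_x,\quad S=\sigma(p)+v_x,\quad v(0,t)=v(1,t)=0,\quad \int p\,dx=1.\tag{P}$$

### 2.1 Assumptions

We always assume:

(H1) $\sigma:(0,\infty)\to\mathbb R$ is locally Lipschitz.

(H2) $\sigma$ is nondecreasing near $0$, and $\sigma(0+)=-\infty$.

(H3) $\sigma(p)$ is positive and nondecreasing for large $p$.

We normalize $W$ by $\min W=0$. The following hypotheses are used only where stated:

(U) $\displaystyle\int^\infty\frac{dz}{\sigma(z)}<\infty$.

(G) $\displaystyle\int^\infty\frac{\log\sigma(z)}{z^2}\,dz<\infty$.

(L) $p^2W(p)\to\infty$ as $p\to0+$.

Condition (G) holds, for instance, if $\sigma(z)\le\exp(z^b)$ for large $z$ and some $b<1$.

Fix a continuous nondecreasing $\sigma_0$ with $\sigma_0(1)=0$ that agrees with $\sigma$ near $0$ and near $\infty$. Put $W_0(p)=\int_1^p\sigma_0$. Then $\sigma-\sigma_0$ and $W-W_0$ are bounded.

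### 2.2 Solutions and virial estimates

**Definition 1.** A solution of (P) on $[0,T]$ is a pair
$$p\in C([0,T];L^\infty),\qquad v\in C([0,T];L^2)\cap L^2(0,T;H^1_0),$$
with $\operatorname{ess\,inf}p>0$, satisfying (P) in distributions. We write
$$E(t)=\int\big(\tfrac12\rho v^2+W(p)\big)dx,\qquad M(t)=\|p(\cdot,t)\|_\infty .$$

We recall the transformation of Andrews (1980) and Pego (1987), in the form of Ball et al. (1991). Let $w$ be the primitive of $\rho v$ with mean zero, and let $\mathcal F(p)=\sigma(p)-\int\sigma(p)$. Then (P) is equivalent to
$$w_t=\rho^{-1}w_{xx}+\mathcal F(p),\qquad (p-w)_t=-\mathcal F(p),\qquad w_x|_{x=0,1}=0.$$
The contraction principle in $C([0,T];C[0,1]\times L^\infty)$, with $L^2$ regularity for the heat equation, gives a unique local solution. It does so for all $v_0\in L^2$ and all $p_0\in L^\infty$ with mean one and positive essential infimum. The solution satisfies
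$$E(t)+\int_s^t\!\!\int v_x^2=E(s),\tag{2.1}$$
and continues as long as $p$ stays in a compact subset of $(0,\infty)$.

Since $\|w_x\|_2^2\le2E$, the equation for $p-w$ gives, for $x,x'$ outside a null set and all $s<t$,
$$\Big|\big[p(x,\cdot)-p(x',\cdot)\big]_s^t+\int_s^t\big(\sigma(p(x,\tau))-\sigma(p(x',\tau))\big)d\tau\Big|\le3\sqrt{E(s)|x-x'|}.\tag{2.2}$$

In Lemma 1 and Proposition 1, spatial integrals without limits are over $\mathbb T$. We write $\delta_zf(x)=f(x+z)-f(x)$.

**Lemma 1.** *Suppose that $E(0)\le E_0$ and $\int_0^1p_0^2\le M_0$, where $1\le\sqrt{E_0}\le M_0$. Let $0<T\le1$ and $\mathcal K=\rho\int_0^T\!\int v^2$. Then*
$$\int_0^T\!\!\int\big(W(p)+|\sigma_0(p)|\big)\le C(\mathcal K+M_0)\le C(TE_0+M_0),\tag{2.3}$$
$$\int_0^T\!\!\int\delta_zp\;\delta_z\sigma_0(p)\le C(z^2E_0+M_0).\tag{2.4}$$

*Proof.* Let $u=y-x$. Because $p>0$, we have $|u|\le1$. From (P),
$$\frac d{dt}\int\big(\rho uv+\tfrac12(p-1)^2\big)=\rho\int v^2-\int(p-1)\sigma(p),$$
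$$\frac d{dt}\int\big(\rho\,\delta_zu\,\delta_zv+\tfrac12(\delta_zp)^2\big)=\rho\int(\delta_zv)^2-\int\delta_zp\,\delta_z\sigma(p).$$
Each differentiated integral is at most $CM_0$ at time $0$ and at least $-CM_0$ at time $T$. Replacing $\sigma$ by $\sigma_0$ changes the right-hand sides by a bounded amount, since $\int p=2$.

Now (2.3) follows from $W(p)+|\sigma_0(p)|\le C(1+(p-1)\sigma_0(p))$. Estimate (2.4) follows from $\|\delta_zv\|_2\le|z|\|v_x\|_2$ and (2.1). ∎

Averaging (2.2) over $x'$ and using (2.3), we get under the same hypotheses
$$\Big|p(x,t)-p(x,s)+\int_s^t\sigma(p(x,\tau))\,d\tau\Big|\le C(E_0+M_0),\qquad0\le s\le t\le1.\tag{2.5}$$

### 2.3 The Upper Bound

Put $H(p)=p\sigma_0(p)-W_0(p)$. Smooth inviscid motions with stress $\sigma_0$ obey Bernoulli's law $\rho(pv)_t=(\frac12\rho v^2+H(p))_x$. We use it to compare the interior of the bar with an end, where $v=0$. To do this for rough solutions we write the law in two-point form, as Duchon and Robert (2000) did for the energy of a fluid.

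**Proposition 1.** *There is a constant $A$ such that, under the hypotheses of Lemma 1,*
$$E(T)\le\tfrac14E_0+A\big(M_0T^{-2}+T^{-1}\sigma(A/T)\big).$$

*Proof.* (*Two inequalities for $H$*) Define
$$R(p,q)=W_0(q)+H(p)-q\sigma_0(p)=\int_q^p(\sigma_0(p)-\sigma_0(z))\,dz.$$
Then $R$ is convex in $q$, and $0\le R(p,q)\le(p-q)(\sigma_0(p)-\sigma_0(q))$. From $R(p,s)\ge0$ we get
$$-H(p)\le W_0(s)+s|\sigma_0(p)|\qquad(s>0).\tag{2.6}$$
Next, if $L\ge1$ and $q\le L$, then
$$H(p)\le2R(p,q)+2L\sigma_0(2L).\tag{2.7}$$
This is clear for $p\le2L$. For $p>2L$ it follows from
$$H(p)\le R(p,L)+L\sigma_0(p),\qquad L(\sigma_0(p)-\sigma_0(2L))\le R(p,L)\le R(p,q).$$

(*The two-point identity*) Let $h=sT$, with $s\in(0,\frac14)$ to be chosen. Take an even mollifier $\varphi$ on $\mathbb T$, supported in $[-h,h]$, with $0\le\varphi\le1/h$ and $|\varphi'|\le C/h^2$. Write $\bar f=\varphi*f$. Let $\psi$ be the odd periodic function with $\psi'=1-2\varphi$, so that $|\psi|\le1$.

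Put $k(x_1,x_2)=\psi(x_1)\varphi(x_1-x_2)$. With subscripts $1,2$ denoting evaluation at $x_1,x_2$, define
$$J=\rho\iint k\,(p_1v_2+p_2v_1)=\rho\int\psi\,(p\bar v+\bar pv).$$
By (P),
$$J'=-\rho\int\psi'v\bar v-\iint\big(k_{x_2}p_1S_2+k_{x_1}p_2S_1\big).$$
Insert $p_1\sigma_0(p_2)=W_0(p_1)+H(p_2)-R(p_2,p_1)$ and the same identity with the indices exchanged. The $W_0$ terms integrate to zero. Also $\int k_{x_2}dx_1=1-2\bar\varphi(x_2)$ and $\int k_{x_1}dx_2=1-2\varphi(x_1)$. Hence
$$\rho\int v\bar v=-J'+2\rho\int\varphi v\bar v-2\int H(p)+2\int(\varphi+\bar\varphi)H(p)+O(\mathcal R),\tag{2.8}$$
where
$$\mathcal R=h^{-2}\iint_{|x_1-x_2|\le h}\Big(R(p_1,p_2)+p_1\big(1+|v_x(x_2)|\big)\Big).$$

(*Estimation of the terms*) By (2.4), (2.1) and $\int p=2$,
$$\int_0^T\mathcal R\le C\big(hE_0+h^{-1}M_0+h^{-3/2}\sqrt{TE_0}\big).$$
Young's convolution inequality gives $|J|\le C\sqrt{E_0/h}$. Since $v(0,t)=0$,
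$$\int\varphi|v\bar v|\le2h\|v_x\|_2^2.$$
Since $\varphi$ is even,
$$\int(v^2-v\bar v)=\tfrac12\int\varphi(z)\|\delta_zv\|_2^2\,dz\le h^2\|v_x\|_2^2.$$
By (2.6) and (2.3),
$$-\int_0^T\!\!\int H(p)\le2W_0(s)+Cs(TE_0+M_0).$$
Finally, $\bar p\le2/h$ and $\varphi+\bar\varphi\le2/h$. Apply (2.7) with $q=\bar p(x)$ and $L=2/h$, and then Jensen's inequality in $q$. This gives
$$\int(\varphi+\bar\varphi)H(p)\le C\mathcal R+Ch^{-1}\sigma_0(4/h).$$

Integrating (2.8), and using $h=sT$ and $\sqrt{E_0}\le M_0$, we obtain
$$\mathcal K\le CsTE_0+C_s\big(M_0/T+\sigma_0(4/(sT))\big),$$
with $C$ independent of $s$. By (2.1) and (2.3), $TE(T)\le C(\mathcal K+M_0)$. The result follows on taking $s$ small and then $A$ large. ∎

We also need to reduce the maximum strain.

**Lemma 2.** *Assume* (U). *If $A$ is large enough, $E(0)\le E_0$, $M(0)\le M_0$, $E_0\ge1$ and $M_0\ge A\sqrt{E_0}$, then*
$$M(t)\le\max\big\{\tfrac12M_0,\ \tfrac54M_0-\tfrac12t\,\sigma(M_0/4)\big\}\qquad(0\le t\le1).$$

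*Proof.* Let $p^*(x)=\sup_{\tau\le t}p(x,\tau)$. Since $p_t=v_x$, we have $\int p^*\le2\sqrt{E_0}$. Thus $G=\{p^*\le M_0/4\}$ has measure at least $\frac12$, and the mean of $p$ over $G$ is at most $2$.

At each time, $|\{p>8\}|\le\frac18$. Moreover $\sigma(z)\to\infty$ as $z\to\infty$, by (U). So for large $A$ the mean of $\sigma(p)$ over $G$ is at most
$$\tfrac14\sigma(M_0/4)+C\le\tfrac12\sigma(M_0/4).$$

Suppose that $p(x,t)>M_0/4$. Let $[s,t]$ be the maximal interval on which $p(x,\cdot)\ge M_0/4$. Averaging (2.2) over $x'\in G$ gives
$$p(x,t)\le p(x,s)+2+3\sqrt{E_0}-\tfrac12(t-s)\sigma(M_0/4).$$
Here $2+3\sqrt{E_0}\le M_0/4$, and either $s=0$ or $p(x,s)=M_0/4$. ∎

The two estimates can now be iterated together.

**Theorem 1.** *Assume* (U) *and* (G). *There are finite nonincreasing functions $\mathcal E,\mathcal M$ on $(0,\infty)$, depending only on $\sigma$, such that for every $\rho\in(0,1]$ and every solution of* (P) *on $[0,t]$,*
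$$E(t)\le\mathcal E(t),\qquad p(x,t)\le\mathcal M(t)\quad\text{for a.e. }x.$$
*If $cp^m\le\sigma(p)\le Cp^n$ for large $p$, where $1<m\le n$, one may take*
$$\mathcal M(t)=C(1+t^{-\alpha}),\qquad\mathcal E(t)=C(1+t^{-\alpha-2}),\qquad\alpha=\max\Big\{2,\ n-1,\ \frac1{m-1}\Big\}.$$

*Proof.* Fix $A$ for which Proposition 1 and Lemma 2 hold. Suppose that for $k\ge k_0$ we have numbers $E_k,M_k\ge1$ and $T_k\in(0,1]$ with the following properties. The sequences $E_k,M_k$ increase to infinity by a factor of at most $2$ at each step, $\sum T_k<\infty$, and
$$M_k\ge A\sqrt{E_k},\qquad T_k\sigma(M_k/4)\ge2M_k,\qquad E_k\ge4A\big(M_kT_k^{-2}+T_k^{-1}\sigma(A/T_k)\big).\tag{2.9}$$

Say that the solution is at level $k$ when $E\le E_k$ and $M\le M_k$. Then $\int p^2\le M_k$ as well. By Proposition 1 and Lemma 2, after a further time $T_k$ we have $E\le E_k/2$ and $M\le M_k/2$, while $M\le2M_k$ in between. The solution is then at level $k$ again, and also at level $k-1$ if $k>k_0$. Every solution starts at some level, so
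$$E(t)\le E_k,\qquad M(t)\le2M_k\qquad\text{for }t\ge\sum_{j>k}T_j.$$
These sums tend to zero, which gives $\mathcal E$ and $\mathcal M$.

To construct the sequences, let $z_k=\sup\{z:\sigma(z)\le2^{k/2}\}$ and put
$$E_k=2^k,\qquad M_k=2^{2k/3},\qquad T_k=\max\Big\{2^{-k/7},\ \frac{2M_k}{\sigma(M_k/4)},\ \frac A{z_k}\Big\}.$$
Then (2.9) holds for large $k$. The series $\sum M_k/\sigma(M_k/4)$ converges by (U). By (G),
$$\sum_{k\ge k_0}\frac1{z_k}=\int_{z_{k_0}}^\infty\#\{k\ge k_0:z_k<z\}\frac{dz}{z^2}\le\int_{z_{k_0}}^\infty\frac{2\log_2\sigma(z)}{z^2}\,dz<\infty.$$

For the last assertion take instead $T_k=2^{-k/(\alpha+2)}$, $M_k=B^2T_k^{-\alpha}$ and $E_k=B^3T_k^{-\alpha-2}$ for $k\ge0$. Then (2.9) holds if the constant $B$ is large. ∎

### 2.4 The Lower Bound

**Lemma 3.** *Assume* (L), *and let $E_0\ge1$ and $T>0$. There are arbitrarily small $b>0$ with the following property. If $E(0)\le E_0$, then for a.e. $x$ there is no interval $[s,t]$ on which $p(x,\cdot)\le2b$ and for which either*

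(i) *$p(x,s)=2b$ and $p(x,t)=b$, or*

(ii) *$t-s\ge T$.*

*Proof.* Put $\Delta=\sigma(4b)-\sigma(2b)$ and $\ell=b^2/(36E_0)$. If $b^3\Delta$ stayed bounded as $b\to0$, dyadic summation would give $W(p)=O(p^{-2})$, contrary to (L). So we can take $b$ arbitrarily small with
$$b^3\Delta>36E_0^2,\qquad\ell\,W(7b)\ge2E_0.$$
For small $b$, the function $W$ is nonincreasing on $(0,7b]$. Also $\sigma(z')\ge\sigma(z)$ whenever $z'\ge z$ and $z\le4b$.

Suppose that $p(x,\cdot)\le2b$ on $[s,t]$. By the energy bound, the set
$$X=\{x':|x'-x|\le\ell,\ p(x',t)>7b\}$$
has measure at least $\ell/2$. For $x'\in X$ let $d=p(x',\cdot)-p(x,\cdot)$, so that $d(t)>5b$.

The right-hand side of (2.2) is at most $b/2$. Hence $d\ge0$ on $[\tau,t]$ implies $d(\tau)\ge d(t)-b/2>4b$. By continuity, $d>4b$ on all of $[s,t]$. Another application of (2.2) gives
$$p(x',s)-p(x',t)\ge p(x,s)-p(x,t)-\tfrac12b+(t-s)\Delta.\tag{2.10}$$

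In case (i), it follows that
$$\int_s^tv_x(x',\tau)^2d\tau\ge\frac{(b/2+(t-s)\Delta)^2}{t-s}\ge2b\Delta.$$
Integration over $X$ gives $\ell b\Delta\le E_0$, contradicting the choice of $b$.

In case (ii), averaging (2.10) over $X$ gives $T\Delta-3b\le2/\ell=72E_0b^{-2}$. This is impossible for small $b$, since $\Delta>36E_0^2b^{-3}$. ∎

**Theorem 2.** *Assume* (L). *Then every solution of* (P) *extends uniquely to $[0,\infty)$. If* (U) *and* (G) *also hold, there is a positive nondecreasing function $\epsilon$, depending only on $\sigma$, such that every solution satisfies*
$$\epsilon(t)\le p(x,t)\le\mathcal M(t)\qquad\text{for all }t>0\text{ and a.e. }x.$$

*Proof.* By (2.5) and (H3), $p$ is bounded above on bounded time intervals. Lemma 3(i), with $2b<\operatorname{ess\,inf}p_0$, gives $p\ge b$. So the solution is global.

Given $t>0$, apply Lemma 3 from the initial time $t/2$, with $E_0=1+\mathcal E(t/2)$ and $T=t/2$. The resulting $b$ depends only on $t$ and $\sigma$. By (ii), $p(x,\cdot)$ exceeds $2b$ at some time in $[t/2,t]$. By (i), it stays above $b$ from then on. ∎

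### 2.5 Necessity of the hypotheses

**Proposition 2.** *Assume* (L), *and suppose that* (U) *fails. Then for each $t\in(0,1]$ the supremum of $M(t)$ over all solutions is infinite.*

*Proof.* Take $v_0=0$. Let $p_0=2^n$ on a set of positive measure, and let $p_0$ be a constant in $[\frac12,1]$ elsewhere. If the set is small enough, $E(0)$ and $\int p_0^2$ are bounded independently of $n$.

By (2.5), for large $j$ a descent of $p(x,\cdot)$ from $2^{j+1}$ to $2^j$ takes time at least $(2^j-C)/\sigma(2^{j+1})$. These times have infinite sum, so $M(t)\to\infty$ as $n\to\infty$. ∎

The next example shows that the quasistatic hypotheses do not give a lower bound when inertia is present.

**Example 1.** Let $\rho=1$, and let $\sigma\in C^1$ satisfy (H1)–(H3) and $p\sigma'(p)\to0$ as $p\to0$. For instance, take $\sigma(p)=-\sqrt{\log(1/p)}$ near $0$ and $\sigma(p)=p^3$ for large $p$. We construct a solution that reaches total compression in finite time.

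Let $v_0=2x(x-1)$. Let $\mathcal B$ be the set of functions $v$ on $(0,1)\times(0,T)$ with initial value $v_0$, zero boundary values, and $\|v_t\|_4+\|v_{xx}\|_4\le1$. By the parabolic Sobolev embedding, $\|v_x-v_0'\|_\infty\le CT^{1/8}$ on $\mathcal B$. For $v\in\mathcal B$ put
$$p(x,t)=5x^4-\int_t^Tv_x(x,s)\,ds,\qquad\tau=T-t.$$
For small $T$ we have $v_x\le-1$ when $x\le\frac18$, and hence $x^4+\tau\le p\le6$ everywhere. For each $\eta>0$,
$$|\sigma(p)_x|\le\Big(\frac\eta{x^4+\tau}+C_\eta\Big)\Big(20x^3+\int_t^T|v_{xx}|\,ds\Big).$$
Since $\int_0^\infty x^{12}(x^4+\tau)^{-4}d\tau=\frac13$, Hardy's inequality in time gives $\|\sigma(p)_x\|_4\le C\eta+C_\eta T^{1/4}$.

Solve $\tilde v_t-\tilde v_{xx}=\sigma(p)_x$ with the same initial and boundary values. The $L^4$ estimate for the heat equation (Ladyzhenskaya et al., 1968) gives
$$\|\tilde v_t\|_4+\|\tilde v_{xx}\|_4\le C\big(\|\sigma(p)_x\|_4+T^{1/4}\big).$$
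So $\tilde v\in\mathcal B$ if first $\eta$ and then $T$ are small.

The set $\mathcal B$ is convex and weakly compact. Weak convergence in $\mathcal B$ implies uniform convergence of $p$, so $v\mapsto\tilde v$ is weakly continuous. By the Schauder–Tychonoff theorem it has a fixed point. This solves (P) on $[0,T)$, with $p_0\ge T$ and $p(\cdot,t)\to5x^4$ uniformly as $t\to T$.

Theorem 1 also depends on the constraint $p>0$.

**Example 2.** Let $\rho=1$ and allow $p$ to take any real value. Put $L_1=2$ and $L_{j+1}=L_j^{10}$. Let $\sigma$ be odd and continuous, equal to $L_jp$ on $[2L_j,L_{j+1}]$, and affine on the remaining intervals of $[0,\infty)$. Then $\sigma$ is increasing and $cp^{11/10}\le\sigma(p)\le Cp^2$ for large $p$. So (U) and (G) hold.

Write $L=L_j$, and take $v_0=0$ and $p_0=1+L^5\cos\pi x$. Then $E(0)\le CL^{11}$. By (2.2) and monotonicity, the solution is global and $|p|\le CL^{11/2}<L^{10}$ for large $j$. Hence $|\sigma(p)-Lp|\le2L^2$, and $f=2\int p\cos\pi x\,dx$ satisfies
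$$f''+\pi^2f'+\pi^2Lf=O(L^2).$$
It follows that $(f'^2+\pi^2Lf^2)^{1/2}\ge e^{-\pi^2t}L^{11/2}-CL^2$. The left-hand side is at most $C(E(t)+L^3)^{1/2}$. Thus $E(t)\to\infty$ as $j\to\infty$, for every fixed $t$.

## 3 The viscous gas

In (1.2), (1.3) the mass, length and viscosity have been scaled to one. For positive $p_0\in H^1$ with mean one and $v_0\in H^1_0$, there is a unique global solution with
$$0<p\in C([0,\infty);H^1),\qquad v\in C([0,\infty);H^1_0)\cap L^2_{\rm loc}([0,\infty);H^2)$$
(Kazhikhov, 1975; Antontsev et al., 1990). We work with these solutions. Their energy satisfies
$$E(t)=\int\Big(\frac{v^2}2+\frac{ap^{1-\gamma}}{\gamma-1}\Big)dx,\qquad E'=-\int\frac{v_x^2}p\,dx.$$

We shall show that a large energy is halved in a short time. If it is not, some part of the gas is compressed until its sound speed is large. In the kinetic description this part carries a whole interval of velocities. These are transported almost freely, and later bring two different velocities to almost the same place. That is incompatible with small dissipation.

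### 3.1 Rescaling

Fix $t_0$ and put
$$\varepsilon=E(t_0)^{-1/2},\qquad\kappa=\min\{1,2/\gamma\},\qquad K=\varepsilon^{-\kappa/72},\qquad T=\frac1{\varepsilon K}.$$
Take $(t-t_0)/\varepsilon$ as the new time and $\varepsilon v$ as the new velocity. Then
$$p_t=v_x,\qquad v_t=S_x,\qquad S=-P+\varepsilon\frac{v_x}p,\qquad P=a\varepsilon^2p^{-\gamma},\tag{3.1}$$
and the initial energy is $1$. Until the end of Section 3.5 we assume, for a contradiction, that $\varepsilon$ is sufficiently small and
$$\frac12\le\int\Big(\frac{v^2}2+\frac{Pp}{\gamma-1}\Big)dx\le1\qquad\text{on }[0,T].\tag{3.2}$$
With $D=1+\int v_x^2/p$, the energy identity gives
$$\int_0^TD\le2/\varepsilon=2KT.\tag{3.3}$$

Let $A(x,t)=\int_0^tS(x,\tau)\,d\tau$. Then $A_x=v-v(\cdot,0)$ is bounded in $L^2$. Moreover $\int(y-x)v$ is bounded, and
$$\frac d{dt}\int(y-x)v=\int(v^2+Pp)+\int S.\tag{3.4}$$
By (3.2), for all $x$ and $0\le s\le t\le T$,
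$$-C(1+t-s)\le A(x,t)-A(x,s)\le C-c(t-s).\tag{3.5}$$

### 3.2 Removal of the initial density

We have no bound on any derivative of $p_0$, so we first separate off its contribution. Since $(p^\gamma)_t=\gamma Sp^\gamma/\varepsilon+\gamma a\varepsilon$, there is a representation of the type used by Kazhikhov and Shelukhin (1977):
$$p^\gamma=p(\cdot,0)^\gamma e^{\gamma A/\varepsilon}+q^\gamma,\qquad q^\gamma=\gamma a\varepsilon\int_0^te^{\gamma(A(x,t)-A(x,s))/\varepsilon}\,ds.\tag{3.6}$$
Define
$$r=p-q,\qquad Q=a\varepsilon^2q^{-\gamma},\qquad\Sigma=S+Q=\varepsilon\frac{q_t}q,\qquad\Theta=\int Qp\,dx.$$
For $t>0$ we have $0<q<p$. Therefore
$$Pp\le Qq,\qquad0\le p(Q-P)\le\gamma Qr.\tag{3.7}$$

**Lemma 4.** *There is a constant $t_1\ge1$ such that, for $t_1\le s\le t\le T$ and all $x$,*
$$\int r\le\varepsilon^2,\qquad\int p\Sigma^2\le C\varepsilon^2D,\qquad\int Q|r_t|\le C\varepsilon D,\tag{3.8}$$
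$$c(t-s)-C\le\int_s^tQ(x,\tau)\,d\tau\le C(1+t-s),\tag{3.9}$$
$$\Theta(t)\le C,\qquad\int_s^t\Theta\le C\varepsilon^\kappa(1+t-s).\tag{3.10}$$

*Proof.* By (3.5) and (3.6), $|\varepsilon\log q|\le C$ for $t\ge1$. Integrating $Q=\varepsilon(\log q)_t-S$ gives (3.9).

We also have $Q\le e^{C/\varepsilon}$ and $r\le p(\cdot,0)e^{(C-ct)/\varepsilon}$. Hence, for $t\ge t_1$ with $t_1$ a large constant,
$$(1+\|Q\|_\infty)^2\int r\le\varepsilon^2.$$
Now (3.8) follows from (3.7), the Cauchy–Schwarz inequality, and the identities
$$\Sigma=\varepsilon v_x/p+(Q-P),\qquad\varepsilon r_t=r\Sigma-p(Q-P).$$

The bound $\Theta\le C$ follows from (3.2) and (3.7). Finally, $\Theta\le\int Qq+\varepsilon^2$ and
$$Qq=(a\varepsilon^2)^{1/\gamma}Q^{1-1/\gamma}\le C\varepsilon^\kappa(1+Q).$$
So (3.9) gives the rest of (3.10). ∎

### 3.3 The effective velocity

We next control $\beta(t)=\int Q_x^2/Q\,dx$. We use the effective velocity of Kanel' (1968) and Bresch and Desjardins (2003), formed with $q$ in place of $p$. For its relaxation equation, see also Burtea and Haspot (2020).

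**Lemma 5.** *There is an interval $J\subset[T/2,T]$ of length $K^2$ such that, with $\langle\cdot\rangle$ denoting the mean over $J$,*
$$\langle D\rangle\le CK,\qquad\langle\beta\rangle\le CK^7.$$

*Proof.* Let $m=v-\varepsilon(\log q)_x=v+\varepsilon Q_x/(\gamma Q)$. Then
$$m_t=-Q_x=\frac{\gamma Q}\varepsilon(v-m),\tag{3.11}$$
$$\frac d{dt}\int\Big(\frac{m^2}2+\frac{Qq}{\gamma-1}\Big)=-\frac\varepsilon\gamma\beta+\int Qr_t.$$
For a suitable constant $C_1$, put
$$B(t)=\int\Big(\frac{m^2}2+\frac{Qq}{\gamma-1}\Big)dx+C_1\varepsilon\int_t^TD.$$
By Lemma 4 and (3.3), on $[t_1,T]$ we have
$$B'\le-\varepsilon\beta/\gamma,\qquad0\le B-\tfrac12\|m\|_2^2\le C.\tag{3.12}$$
Differentiating (3.6) shows that $m(x,t_1)$ is an average of $v(x,s)$ over $0\le s\le t_1$, with weights at most $e^{C/\varepsilon}$. Thus $B(t_1)\le e^{C/\varepsilon}$.

By (3.9), there is a constant $\ell$ such that $\int_IQ(x,\tau)\,d\tau\ge1$ for every $x$ and every $I=[t,t+\ell]\subset[t_1,T]$. Write $\beta_I=\int_I\beta$. Since $\sup_xQ\le\int Q+(\beta\int Q)^{1/2}$ and $\int v^2\le2$,
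$$\int_I\!\int Qv^2\le C(1+\beta_I^{1/2}).\tag{3.13}$$

(*A polynomial bound*) From (3.11), $(m^2)_t\le\gamma Q(v^2-m^2)/\varepsilon$. Integrate this differential inequality over $I$, and use (3.12) and (3.13), to get
$$B(t+\ell)\le e^{-1/\varepsilon}B(t)+C\varepsilon^{-1}\big(1+\sqrt{B(t)/\varepsilon}\big).$$
As long as $\varepsilon^{-8}\le B(t)\le e^{C/\varepsilon}$, this implies $B(t+\ell)\le B(t)^{1-c}$. So $B\le\varepsilon^{-8}$ after $O(\log(1/\varepsilon))$ steps. In particular, $B(T/4)\le\varepsilon^{-8}$.

(*Improvement of the bound*) Let $\eta=K^{-2}\ge\varepsilon$ and $b(x)=\int_IQ_x^2/Q\,d\tau$. For each $x$, choose $I_x=[s,t+\ell]\subset I$ with $\int_{I_x}Q\,d\tau=\eta$. By (3.11),
$$\int_{I_x}|m_t|\le\sqrt{\eta b},\qquad\Big|\int_{I_x}Q(v-m)\Big|\le\varepsilon\sqrt{\eta b}.$$
Therefore $\eta|m(x,t+\ell)|\le|\int_{I_x}Qv|+2\eta\sqrt{\eta b}$, and so
$$m(x,t+\ell)^2\le2\eta^{-1}\int_IQv^2\,d\tau+8\eta b.$$
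Integrating in $x$, and using (3.13) and Young's inequality, we obtain
$$B(t+\ell)\le C_2(K^6+K^{-2}\beta_I).$$

If $B(t+\ell)\ge2C_2K^6$, then (3.12) now gives $B(t)\ge(1+c\varepsilon K^2)B(t+\ell)$. There are at least $c/(\varepsilon K)$ consecutive intervals of length $\ell$ in $[T/4,T/2]$. Since $e^{cK}\gg\varepsilon^{-8}$, we conclude that $B(T/2)\le2C_2K^6$.

By (3.12), $\int_{T/2}^T\beta\le CK^6/\varepsilon=CK^7T$. Together with (3.3), this shows that $D/K+\beta/K^7$ has bounded mean on some subinterval of length $K^2$. ∎

### 3.4 Strong compression

Put $\theta=(\gamma-1)/2$ and $z=\sqrt{\gamma Qq}/\theta$. Thus $z$ is a multiple of the sound speed associated with $q$. It is a constant times $\varepsilon q^{-\theta}$, and $\int z^2\le C\Theta\le C$.

**Lemma 6.** *There are $t_*\in J$ and a set $X\subset(0,1)$ with $|X|\ge cK^{-8}$ on which, at time $t_*$,*
$$K^{-1}\le z\le K^5,\qquad|v|\le K^5.$$

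*Proof.* Let $g(v)=v-\arctan v$. Then $g'\ge0$, $g'(0)=0$, $|g''|\le1$ and $vg(v)\ge c(v^2-\frac14)$. By (3.1),
$$\begin{aligned}\frac d{dt}\int yg(v)&=\int vg(v)+\int Pp\,g'(v)-\int ySg''(v)v_x\\&\ge\int vg(v)-\int P|v_x|-\varepsilon D.\end{aligned}$$
The integral on the left is bounded. By (3.2) and (3.10), $\langle\int v^2\rangle\ge\frac12$. Averaging over $J$ therefore gives $\langle\int P|v_x|\rangle\ge c$. Since $P^2p\le CQz^2$, the Cauchy–Schwarz inequality and Lemma 5 yield
$$\Big\langle\int Qz^2\Big\rangle\ge c/K.\tag{3.14}$$

Let $\lambda(t)=|\{x:z>1/K\}|$. By (3.8), at each time there is a point where $q\ge\frac12$, and there $z\le C\varepsilon<1/K$. Also $Q$ is proportional to $z^{\gamma/\theta}$, and $\gamma/\theta>2$.

Given a point where $z>2/K$, integrate $(\sqrt Q)_x$ from the nearest point where $z=1/K$. The value of $\sqrt Q$ at least doubles between these points, so
$$Q\le\lambda\beta\qquad\text{on }\{z>2/K\}.$$
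Using (3.9) on the complementary set, we find
$$\Big\langle\int Qz^2\Big\rangle\le CK^{-2}+CK^7\sup_J\lambda.$$
By (3.14), $\lambda(t_*)\ge cK^{-8}$ for some $t_*\in J$. The set where $|v|+z>K^5$ has measure at most $CK^{-10}$ and can be discarded. ∎

### 3.5 Free transport

We use the kinetic entropies of Lions, Perthame and Tadmor (1994). As in Chen and Perepelitsa (2010), their viscous production is controlled by a derivative estimate, here Lemma 5.

Let $\nu$ be the probability measure on $(-1,1)$ with density proportional to $(1-s^2)^{(1-\theta)/(2\theta)}$. Integration by parts gives
$$(1+\theta)\int sf(s)\,d\nu=\theta\int(1-s^2)f'(s)\,d\nu.\tag{3.15}$$

**Lemma 7.** *Let $\psi(y,\xi,t)$ be smooth, $2$-periodic in $y$ and compactly supported in $\xi$, with $\psi_t+\xi\psi_y=0$. Suppose that its second derivatives in $(y,\xi)$ are bounded by $\Lambda$ for $t\in J$. Then the oscillation over $J$ of*
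$$\mathcal I(t)=\int_{\mathbb T}\int\psi\big(y(x,t),v+zs,t\big)\,d\nu(s)\,dx$$
*is at most $C\Lambda K^{-63}$.*

*Proof.* Regard
$$\eta=\int\psi(y,v+zs,t)\,d\nu,\qquad F=\frac{\theta z}q\int s\psi(y,v+zs,t)\,d\nu$$
as functions of $(y,q,v,t)$. Since $dz/dq=-\theta z/q$, we have $F_v=-\eta_q$. By (3.15),
$$F_q=-\frac{\theta^2z^2}{q^2}\eta_v=\frac{dQ}{dq}\,\eta_v.$$
Hence the total derivative of $F$ is $F_x=F_yp-\eta_qv_x+\eta_vQ_x$. Using $q_t=v_x-r_t$ and $v_t=\Sigma_x-Q_x$, we obtain
$$\mathcal I'=\int_{\mathbb T}\Big[\Big(\frac{\theta p}q-1\Big)z\int s\psi_y\,d\nu-\eta_qr_t-\Sigma(\eta_v)_x\Big]dx.$$

Because $\nu$ is even, $|\int s\psi_y\,d\nu|$ and $|\int s\psi_\xi\,d\nu|$ are at most $\Lambda z$. So the first term in the bracket is bounded by $C\Lambda Qp$, and $|\eta_q|\le C\Lambda Q$. For the last term,
$$|(\eta_v)_x|\le\Lambda(p+|v_x|+|z_x|),\qquad\frac{z_x^2}p\le\frac{z_x^2}q=C\frac{Q_x^2}Q.$$
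By (3.8), it follows that $|\mathcal I'|\le C\Lambda(\Theta+\varepsilon D+\varepsilon\beta)$. By (3.10) and Lemma 5, the integral of this over $J$ is at most $C\Lambda K^9\varepsilon^\kappa=C\Lambda K^{-63}$. ∎

**Proposition 3.** *For sufficiently small $\varepsilon$, assumption (3.2) is impossible.*

*Proof.* Let $\omega=K^{-8}$. Cover $[0,1]\times[-K^5,K^5]$ by at most $CK^{21}$ squares of side $\omega$. By Lemma 6 there are $y_0,\xi_1$ and a set $X'\subset X$, with $|X'|\ge cK^{-29}$, on which
$$|y-y_0|\le\omega,\qquad|v-\xi_1|\le\omega\qquad\text{at time }t_*.$$
By Lemma 5 and (3.10), we can choose $t^*\in J$ with
$$|t^*-t_*|\ge K^2/4,\qquad D(t^*)\le CK,\qquad\Theta(t^*)\le CK^{-72}.$$
Put $\xi_2=\xi_1+2/(t^*-t_*)$. Then $2K^{-2}\le|\xi_2-\xi_1|\le8K^{-2}$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j=1,2$ define
$$\psi_j=\chi\Big(\frac{\xi-\xi_j}\omega\Big)\sum_{n\in\mathbb Z}\chi\Big(\frac{y-y_0-(t-t_*)\xi-2n}\omega\Big).$$
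Lemma 7 applies with $\Lambda=CK^{20}$. So the corresponding $\mathcal I_j$ oscillate by at most $CK^{-43}$.

For $x\in X'$ at time $t_*$, the set $\{s:|v+zs-\xi_j|\le\omega\}$ is an interval in $[-\frac12,\frac12]$ of length at least $K^{-13}$. Thus $\mathcal I_j(t_*)\ge cK^{-42}$. Consequently $\mathcal I_j(t^*)\ge cK^{-42}$, with a smaller $c$.

At time $t^*$, the set $\{z>\omega\}$ has measure at most $C\Theta/\omega^2\le CK^{-56}$. Hence there are a point $x_j$ with $z\le\omega$ and an $s\in(-1,1)$ at which the integrand of $\mathcal I_j(t^*)$ is nonzero. At this point,
$$|v(x_j,t^*)-\xi_j|\le3\omega,\qquad\operatorname{dist}\big(y(x_j,t^*)-y_0-(t^*-t_*)\xi_j,\ 2\mathbb Z\big)\le4K^{-6}.$$

Now $(t^*-t_*)(\xi_2-\xi_1)=2$ and $y(x+2,t)=y(x,t)+2$. After translating $x_2$ by an even integer, we therefore have at time $t^*$
$$|y(x_2)-y(x_1)|\le8K^{-6},\qquad|v(x_2)-v(x_1)|\ge K^{-2}.$$
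In particular $|x_2-x_1|<2$. The Cauchy–Schwarz inequality gives
$$K^{-4}\le\Big|\int_{x_1}^{x_2}p\,dx\Big|\int_{\mathbb T}\frac{v_x^2}p\,dx\le CK^{-5},$$
which is false for large $K$. ∎

### 3.6 The universal bound

We return to the original variables.

**Theorem 3.** *Let $a>0$, $\gamma>1$ and $N=72\max\{2,\gamma\}$. There are $C,c>0$, depending only on $a$ and $\gamma$, such that every solution of (1.2), (1.3) satisfies, for all $t>0$ and all $x$,*
$$0\le E(t)-\frac a{\gamma-1}\le Ct^{-N}e^{-ct},\qquad\frac1{p(x,t)}\le\exp\big(C(1+t^{-N})\big).$$

*Proof.* (*Small times*) The rescaled time $T$ corresponds to the original time $1/K=E(t_0)^{-1/N}$. By Proposition 3, there is a constant $E_*$ such that
$$E(t_0)\ge E_*\quad\Longrightarrow\quad E\big(t_0+E(t_0)^{-1/N}\big)\le\tfrac12E(t_0).$$
Suppose that $E(t)\ge E_*$. The energy spends time at most $(2^jE(t))^{-1/N}$ in $[2^jE(t),2^{j+1}E(t))$. Summing over $j\ge0$ gives $t\le CE(t)^{-1/N}$. Thus in all cases
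$$E(t)\le C(1+t^{-N}).\tag{3.16}$$

(*Large times*) We use a standard Lyapunov argument; compare Straškraba and Zlotnik (2002). Since $\int p=1$,
$$\mathcal H:=E-\frac a{\gamma-1}=\int\big(\tfrac12v^2+\Phi(p)\big),\qquad\Phi(p)=a\int_1^p(1-s^{-\gamma})\,ds.$$
We have
$$a(p-1-\log p)\le\Phi(p)\le a(p-1)(1-p^{-\gamma}),\qquad|y-x|\le\int(1-p)_+\le C\mathcal H^{1/2}.$$
So $V=\int\big((y-x)v+p-1-\log p\big)$ satisfies $|V|\le C\mathcal H$. Moreover,
$$V'=\int v^2-a\int(p-1)(1-p^{-\gamma})\le\int\big(v^2-\Phi(p)\big),\qquad\mathcal H'\le-\int v^2.$$
For small $\delta>0$, the quantity $\mathcal H+\delta V$ is therefore comparable to $\mathcal H$ and decays exponentially. Hence $\mathcal H(t)\le Ce^{-ct}\mathcal H(1)$ for $t\ge1$. With (3.16), and after decreasing $c$, this proves the first estimate.

(*The density*) Formulas (3.4) and (3.6) hold in the original variables with $\varepsilon=1$. From (3.4) and $A_x=v-v_0$,
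$$A(x,t)-A(x,s)\ge-C(1+E(s))\qquad(0\le t-s\le1).$$
Restrict the integral in (3.6) to $[t-\tau,t]$, where $\tau=\frac12\min\{t,1\}$. By (3.16),
$$p(x,t)^\gamma\ge\gamma a\tau\exp\big(-C(1+t^{-N})\big),$$
which gives the second estimate. ∎

## 4 Discussion

The bounds above involve no norm of the data, so they also restrict solutions defined for all negative times. Under (U) and (G), every solution of (P) on $(-\infty,0]$ has bounded energy and strain. For the gas, the rest state is the only solution on $(-\infty,0]$. Neither statement needs a growth condition as $t\to-\infty$. Several questions remain open.

(i) *Hypotheses.* We do not know whether (G) can be removed from Theorem 1. There is also a gap between the weak singularities of Example 1 and condition (L). For $\sigma(p)\sim-p^{-k}$ near zero, (L) means $k>3$.

(ii) *Rates.* Suppose that (L) holds and $\sigma(p)$ is comparable to $p^m$ at infinity, with $1<m\le\frac32$. The descent times in the proof of Proposition 2 then show that the exponent $1/(m-1)$ in $\mathcal M$ is optimal. We make no such claim for the other exponents. For the gas, shock formation suggests an energy bound of order $t^{-2}$ for small $t$, uniform in the viscosity. Our method does not give this.

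(iii) *Higher dimensions.* Both proofs use conservation laws special to one dimension. They do not decide whether a viscous gas in a bounded domain of $\mathbb R^2$ or $\mathbb R^3$ has a universal energy bound.
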